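\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Pr\'ekopa and Borell-Brascamp-Lieb for subequations]{Pr\'ekopa and Borell-Brascamp-Lieb\\ for subequations on Riemannian manifolds}
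\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp dimensional Pr\'ekopa Theorem for subequations that may be non-convex and may depend on the point and on the gradient, with base and fibre both Riemannian manifolds. It contains the Pr\'ekopa Theorem for $F$-subharmonicity of Ross and Witt Nystr\"om, answers their question about manifolds, and gives Brunn-Minkowski and Borell-Brascamp-Lieb Theorems with the optimal exponents. We also prove converse statements.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Marginals and Nonlinear Inequalities}

Let $\psi$ be a function on an open convex $\Omega\subset\R^n\times\R^m$ with fibres $\Omega_x\subset \R^m$. Pr\'ekopa's Theorem \cite{Pre} says that if $\psi$ is convex then so is its \emph{marginal}
$$M_\Omega(\psi)(x):=-\log\int_{\Omega_x}e^{-\psi(x,y)}dy .$$
Ross and Witt Nystr\"om \cite[Theorems 1.6 and 5.1]{RW} extended this, for product domains, to any convex Dirichlet set $F$, meaning a closed convex proper subset of $\Sym^2(\R^n)$ that is stable under adding semipositive matrices. They proved that if $\psi$ is convex in $y$ and $F$-subharmonic along every affine graph, then its marginal is $F$-subharmonic.

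Here the constraint is convex, is the same at every point and involves only the Hessian. One would like to know what the marginal satisfies for an arbitrary constraint, and whether the theorem survives on Riemannian manifolds, as asked in \cite[\S1.6]{RW}. The following special case shows the form of the answer. Differential inequalities are meant in the viscosity sense.

\begin{theorem}[Pr\'ekopa's Theorem: Version I]\label{thm:I}
Let $H:\R^n\to\R$ be continuous with $H(p)\ge -\gamma|p|^2-C$ for some $\gamma<1/m$. Let $\psi$ be upper-semicontinuous on $\Omega$, and suppose that its restriction $f$ to the graph of any affine map $\R^n\to\R^m$ satisfies $\Delta f\ge H(\nabla f)$. Then $\phi=M_\Omega(\psi)$ satisfies
$$\Delta\phi\ge H_m(\nabla\phi),\qquad\text{where } H_m(p):=\inf_{q\in\R^n}\Big\{H(p-q)+\frac{|q|^2}{m}\Big\}.$$
No larger continuous function can replace $H_m$.
\end{theorem}

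The case $H=0$ is the subharmonic Pr\'ekopa Theorem of \cite{RW}. If $H=|p|^2/\beta$ with $\beta>0$ or $\beta<-m$ then $H_m=|p|^2/(\beta+m)$, which is the change of exponent in the Borell-Brascamp-Lieb inequality. If $H=b\cdot p$ then $H_m=b\cdot p-m|b|^2/4$, so a drift costs a definite constant.

\subsection{The Pr\'ekopa Theorem for Subequations}

Let $X$ be a Riemannian manifold and let $\cP$ denote the semipositive forms. By a \emph{subequation} we mean a closed set $F\subset T^*X\oplus\Sym^2T^*X$ with non-empty fibres such that $(p,A)\in F$ and $P\in\cP$ imply $(p,A+P)\in F$. An upper-semicontinuous function is \emph{$F$-subharmonic} if $(dg,\Hess g)\in F$ wherever a smooth $g$ touches it from above. Such a $g$ is called a \emph{test function}.

We make no assumption on the subequation satisfied by $\psi$. The one satisfied by the marginal is required to be convex in the Hessian variable, in a Lipschitz manner.

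\begin{definition}\label{def:bellman}
A subequation $G$ is of \emph{Bellman type} if for every $(x_0,p_0,A_0)\notin G$ there are a constant $c$, a neighbourhood $O\subset T^*X$ of $(x_0,p_0)$ and vectors $\sigma_1,\dots,\sigma_k\in T_xX$ that are Lipschitz functions of $(x,p)\in O$, such that $\sum_iA_0(\sigma_i,\sigma_i)<c$ at $(x_0,p_0)$ and
$$\sum_iA(\sigma_i,\sigma_i)\ge c\quad\text{for all }(x,p,A)\in G\text{ with }(x,p)\in O.$$
\end{definition}

This covers convex Dirichlet sets, their Riemannian and Hermitian versions, and quasilinear inequalities (see Example \ref{ex:bellman}).

For the fibre we take a connected Riemannian manifold $Y$ of dimension $m$, not necessarily complete, with a smooth measure $\nu=e^{-W}\vol$. Fix $N\in(-\infty,0)\cup[m,\infty]$, where $N=m$ is allowed only if $W$ is constant. Set $\kappa:=1/N$ and
$$\Ric_N:=\Ric+\Hess W-\frac{dW\otimes dW}{N-m},\qquad Q_N:=\{(q,\kappa\, q\otimes q):q\in T^*X\}.$$
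For $\Omega\subset X\times Y$ the marginal $M_\Omega(\psi)$ is now taken with respect to $\nu$, and we omit $\Omega$ if it is all of $X\times Y$.

Given a linear $\Gamma:T_xX\to T_yY$, write $i_\Gamma^*$ for pullback by $\sigma\mapsto\sigma+\Gamma\sigma$. Following \cite{RWmin,RW}, the product $F\star\cP$ consists of the jets $(p,A)$ on $X\times Y$ with $A|_{TY}\ge0$ and $i^*_\Gamma(p,A)\in F$ for all $\Gamma$. We will work with a variant that incorporates the curvature.

\begin{definition}
An upper-semicontinuous $\psi$ on an open subset of $X\times Y$, with values in $\R\cup\{-\infty\}$, is \emph{$(F,N)$-admissible} if each of its test functions $h$ satisfies
$$i_\Gamma^*(dh,\ \Hess h+\Ric_N)\in F\quad\text{for all }\Gamma.$$
\end{definition}

When $\Ric_N\ge0$, every $F\star\cP$-subharmonic function is $(F,N)$-admissible. A \emph{convex exhaustion} of $Y$ is a function that is convex along geodesics and has compact sublevel sets. Closed manifolds and open convex subsets of $\R^m$ have one.

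\begin{theorem}[Pr\'ekopa's Theorem for Subequations]\label{thm:main}
Suppose $Y$ has a convex exhaustion. Let $F$ and $G$ be subequations on $X$ such that $G$ is of Bellman type and
$$F+Q_N\subset G.$$
If $\psi$ is $(F,N)$-admissible on $X\times Y$, then $M(\psi)$ is $G$-subharmonic.
\end{theorem}

The theorem of Ross and Witt Nystr\"om is the case in which $X$ and $Y$ are Euclidean, $N=\infty$ and $F=G$ is a convex Dirichlet set. On complete manifolds with non-negative curvature no exhaustion is needed.

\begin{corollary}\label{cor:complete}
Let $Y$ be complete with $\Ric_N\ge0$ and $m\le N<\infty$, and let $F,G$ be as above. Then the marginal of any $F\star\cP$-subharmonic function on $X\times Y$ is $G$-subharmonic. In particular one can take $G=F$ whenever $F$ is of Bellman type and independent of the gradient.
\end{corollary}

\subsection{The Brunn-Minkowski and Borell-Brascamp-Lieb Theorems}

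We can also let the fibres move. Let $G^\infty_x$ be the cone of those $A'\in\Sym^2T_x^*X$ such that $G_x+(0,tA')\subset G_x$ for all $t\ge0$. We regard $G^\infty$ as a constraint on the Hessian alone. It always contains $\cP$.

\begin{theorem}[Pr\'ekopa's Theorem with Moving Fibres]\label{thm:moving}
Let $Y,F,G$ be as in Theorem \ref{thm:main}, with $m\le N\le\infty$ and $\Ric_N\ge0$. Let $\Omega=\{\rho<0\}$, where $\rho$ is $G^\infty\star\cP$-subharmonic on $X\times Y$. Suppose $\psi$ is $(F,N)$-admissible on $\Omega$, and is bounded above on $C\cap\{\rho<t\}$ for every compact $C\subset X\times Y$ and $t<0$ (which is automatic if $\rho$ is continuous). Then $M_\Omega(\psi)$ is $G$-subharmonic on $\{x:\Omega_x\neq\emptyset\}$.
\end{theorem}

\begin{corollary}[Brunn-Minkowski and Borell-Brascamp-Lieb]\label{cor:BBL}
Suppose that $\Ric_N\ge0$ with $m\le N<\infty$, and that $Y$ is complete or has a convex exhaustion. Let $E$ be a subequation of Bellman type that is independent of the gradient and whose fibres are cones. Let $\rho:X\times Y\to\R$ be $E\star\cP$-subharmonic.
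\begin{enumerate}
\item For $\beta\ge0$ the function
$$x\mapsto-\Big(\int_{\{\rho(x,\cdot)<0\}}(-\rho)^\beta d\nu\Big)^{1/(\beta+N)}$$
is $E$-subharmonic where it is non-zero. In particular this holds for $-\nu(\{\rho(x,\cdot)<0\})^{1/N}$.
\item If $\rho>0$ and $\beta>N$, then $x\mapsto\big(\int_Y\rho^{-\beta}d\nu\big)^{-1/(\beta-N)}$ is $E$-subharmonic.
\end{enumerate}
\end{corollary}

For $Y=\R^m$ and $N=m$ these are the classical exponents, which are sharp already for $E=\cP$.

\subsection{Optimality}

\begin{theorem}[Converse Statements]\label{thm:converse}\
\begin{enumerate}
\item Let $F,G$ be constant coefficient subequations on $\R^n$ with $F=\overline{\Int F}$. Suppose $M_\Omega(\psi)$ is $G$-subharmonic for every open convex $\Omega\subset\R^{n+m}$ and every smooth $F\star\cP$-subharmonic $\psi$ on $\Omega$. Then $F+Q_m\subset G$. If $F$ is independent of the gradient, then $G$ contains the convex hull of $F$.
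\item Let $F$ be a convex Dirichlet set on $\R^n$. Suppose that marginals of smooth $F\star\cP$-subharmonic functions on $U\times V$ are $F$-subharmonic for all open $U\subset\R^n$ and all small geodesic balls $V\subset Y$. Then $\Ric_\infty\ge0$.
\item Theorem \ref{thm:main} is false if ``Lipschitz'' in Definition \ref{def:bellman} is weakened to ``H\"older of every exponent less than $1$''.
\end{enumerate}
\end{theorem}

So in the setting of (1), for $G$ of Bellman type, the condition $F+Q_m\subset G$ is necessary and sufficient. The smallest subequation satisfied by all marginals is $\overline{F+Q_m}$ if $F$ is convex, and it is the closed convex hull of $F$ if $F$ is independent of the gradient.

We can also say exactly when $G=F$ is possible. If $F+Q_m\subset F$, then adding $(q/l,q\otimes q/ml^2)$ to a jet $l$ times and letting $l\to\infty$ shows that $F$ is independent of the gradient. Hence the proper subequations in (1) that are preserved by taking marginals are precisely the convex Dirichlet sets.

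\subsection{Comparison with other work}

The closest results are those of Ross and Witt Nystr\"om. Besides the theorem quoted above, \cite{RW} proves that $-\log\vol(\Omega_x)$ is $F$-subharmonic for convex cones $F$. The sequel \cite{RWharm} improves this to $-\vol(\Omega_x)^{1/m}$ for ordinary subharmonicity and plurisubharmonicity. Gradient dependence is allowed in their minimum principle \cite{RWmin}. For Pr\'ekopa's Theorem it is considered in \cite[Remark 4.4]{RW} under the hypothesis $F+Q_1\subset F$, but by the argument just given this forces $F$ to be independent of the gradient.

For $E=\cP$, Corollary \ref{cor:BBL} goes back to Borell \cite{Bor} and Brascamp-Lieb \cite{BL}. Riemannian versions, with and without a Ricci term, are due to Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS1,CMS2}, and Theorem \ref{thm:converse}(2) is in the spirit of \cite{vRS}. Related subharmonicity statements are known for direct images with weights that are subharmonic on graphs \cite{Wu}, and for harmonic maps into Wasserstein space \cite{Lav}.

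Our computation in the smooth case follows the local proofs of Pr\'ekopa's Theorem in \cite{BL,BBN,CE,Ngu} (see also \cite{CEE}), and uses the Reilly formula in the manner of Kolesnikov-Milman \cite{KM}. The description of convex subequations by linear ones is taken from Harvey-Lawson \cite{HLbell}, and the regularization combines ideas of Ishii \cite{Ish}, Richberg and Greene-Wu \cite{GW}.

The main difficulty is that in our generality neither translation nor mollification preserves the subequation, and on a curved fibre the resulting errors cannot in general be absorbed by adding a strictly convex function. We instead use a test function to reduce to a linear inequality, and absorb the errors by perturbing the integral.

\subsection{Future Directions}
We do not know whether the exhaustion hypothesis can be removed from Theorem \ref{thm:main} for every complete $Y$, or the sign condition on $\Ric_N$ from Theorem \ref{thm:moving}. When $F$ is both non-convex and gradient dependent, we prove optimality only among subequations of Bellman type. The complex Hessian is allowed on the base, but we do not treat complex fibres.

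\subsection{Organization}
In \S\ref{sec:background} we collect preliminaries, and in \S\ref{sec:smooth} we estimate the Hessian of a smooth marginal. Theorem \ref{thm:main} is proved in \S\ref{sec:nonsmooth}. Theorem \ref{thm:moving} and the corollaries are proved in \S\ref{sec:BM}, and Theorems \ref{thm:converse} and \ref{thm:I} in \S\ref{sec:converse}. The appendix contains a smoothing lemma.

\section{Background on $F$-subharmonicity}\label{sec:background}

\subsection{Basics}
The class of $F$-subharmonic functions is closed under finite maxima and decreasing limits \cite{HL}. Marginals of upper-semicontinuous functions over open sets are upper-semicontinuous by Fatou's Lemma.

\begin{example}\label{ex:bellman}
The following subequations are of Bellman type.
\begin{enumerate}
\item Any $G$ that, in suitable local Lipschitz frames of $TX$, is a fixed convex subset of $\R^n\times\Sym^2(\R^n)$. Indeed, a jet outside $G$ is strictly separated from it by some $\tr(UA)+b\cdot p$. Positivity forces $U\ge0$, so $U=\sum\sigma_i\otimes\sigma_i$, and $b\cdot p$ is nearly constant for $O$ small.
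\item $\{\sum A(\sigma_i,\sigma_i)\ge c\}$, with $\sigma_i(x,p)$ Lipschitz and $c(x,p)$ continuous.
\item $E_\beta:=\{(p,A):A-p\otimes p/\beta\in E\}$, for $\beta\neq0$ and $E$ as in Corollary \ref{cor:BBL}. One uses the same $\sigma_i$ as for $E$ and shrinks $O$.
\end{enumerate}
\end{example}

The next statement is an instance of the restriction theorem of \cite{HLres}.

\begin{lemma}\label{lem:slices}
Let $v$ be locally bounded and upper-semicontinuous on an open subset of $X\times Y$, and suppose its test functions satisfy $\Hess h|_{TY}\ge-C$. Then $v(x,\gamma(s))+Cs^2/2$ is convex for each unit speed geodesic $\gamma$. In particular $v$ is Lipschitz and semiconvex in $y$, locally uniformly in $(x,y)$.
\end{lemma}
\begin{proof}
Take Fermi coordinates $(s,z)$ along $\{x\}\times\gamma$ with $\partial_s$ tangent to $Y$, and let $\ell(s)$ touch $v(s,0)$ strictly from above. Then $v-\ell(s)-j|z|^2$ has local maxima that converge to the contact point as $j\to\infty$, and along these $j|z|^2\to0$. Since $\nabla_{\partial_s}\partial_s=O(|z|)$,
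$$\Hess(\ell+j|z|^2)(\partial_s,\partial_s)=\ell''+O(|z|+j|z|^2),$$
and so $\ell''\ge-C$ at the contact point. This gives the convexity. A bounded function with this property is locally Lipschitz, hence also semiconvex in any chart.
\end{proof}

\subsection{Convex Bodies}
By a \emph{convex body} we mean a set $K=\{\tau\le s\}$, where $\tau$ is a convex exhaustion of $Y$ and $s>\min\tau$.

\begin{lemma}\label{lem:body}
A convex body $K$ is geodesically convex, and is the closure of a connected Lipschitz domain with boundary $\{\tau=s\}$ (possibly empty). There are smooth compact domains $K_j\supset K$ converging to $K$ that are uniformly bi-Lipschitz to $K$ and whose second fundamental forms satisfy $\mathrm{II}_j\ge-o(1)$.
\end{lemma}
\begin{proof}
Any path from $y_0$ to $y_1$ lies in a sublevel set of $\tau$. A shortest path from $y_0$ to $y_1$ within that compact set is a geodesic, because short geodesics with endpoints in the set stay in it. By convexity this geodesic lies in $\{\tau\le\max_i\tau(y_i)\}$. Thus any two points of $Y$ are joined by a minimizing geodesic, and $K$ is geodesically convex.

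From each point of $\{\tau=s\}$ the function $\tau$ decreases at a positive rate along a geodesic to a minimum point. Upper-semicontinuity of the subdifferential and a partition of unity then give a smooth vector field $Z$ with $d\tau(Z)\ge1$ almost everywhere near $\{\tau=s\}$. So this level set is a Lipschitz graph in flow boxes of $Z$.

By Lemma \ref{lem:smoothing} there are smooth $\tau_j\le\tau$ on $\{\tau\le s+1\}$, converging uniformly to $\tau$, with $|d\tau_j|\le C$ and $\Hess\tau_j\ge-o(1)$, and with $d\tau_j(Z)\ge1/2$ near $\partial K$. Put $K_j=\{\tau_j\le s\}$. Then $\mathrm{II}_j=\Hess\tau_j/|d\tau_j|\ge-o(1)$. The time taken to flow along $Z$ from $\partial K$ to $\partial K_j$ is uniformly Lipschitz and tends to zero, so reparametrizing the flow lines gives the bi-Lipschitz maps.
\end{proof}

\section{Pr\'ekopa Theorem: The Smooth Case}\label{sec:smooth}

For a measure $\mu=e^{-U}\vol$ write $\Delta_\mu=\Delta-\langle\nabla U,\nabla\cdot\rangle$ and $\Ric_\mu=\Ric+\Hess U$. We need two facts from \cite[Theorem 1.1 and Lemma 2.3]{KM}. First, if $a$ is smooth on a smooth compact domain $D$ and has vanishing normal derivative, then
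\begin{equation}\label{eq:reilly}
\int_D(\Delta_\mu a)^2d\mu=\int_D\big(|\Hess a|^2+\Ric_\mu(\nabla a,\nabla a)\big)d\mu+\int_{\partial D}\mathrm{II}(\nabla a,\nabla a)\,d\mu_{\partial D}.
\end{equation}
Second, at every point
\begin{equation}\label{eq:CD}
|\Hess a|^2+\Ric_\infty(\nabla a,\nabla a)\ge\Ric_N(\nabla a,\nabla a)+\kappa(\Delta_\nu a)^2 .
\end{equation}
We extend \eqref{eq:reilly} to convex bodies by the approximation argument of \cite[Chapter 3]{Gri}.

\begin{lemma}\label{lem:neumann}
Let $U$ and $f$ be smooth near a convex body $K$, with $\int_Kf\,d\mu=0$. Then the weak Neumann solution $a$ of $\Delta_\mu a=f$ on $K$ lies in $H^2(K)$, and
$$\int_Kf^2d\mu\ge\int_K\big(|\Hess a|^2+\Ric_\mu(\nabla a,\nabla a)\big)d\mu.$$
\end{lemma}
\begin{proof}
The Poincar\'e, Sobolev and trace inequalities hold with uniform constants on the domains $K_j$ of Lemma \ref{lem:body}. Let $a_j$ be the mean zero Neumann solution of $\Delta_\mu a_j=f-c_j$ on $K_j$, where $c_j\to0$ is the mean of $f$. The $a_j$ are bounded in $H^1(K_j)$, so \eqref{eq:reilly} and the trace inequality give
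$$\int_{K_j}(f-c_j)^2d\mu\ge(1-o(1))\int_{K_j}|\Hess a_j|^2d\mu+\int_{K_j}\Ric_\mu(\nabla a_j,\nabla a_j)d\mu-o(1).$$
Hence they are bounded in $H^2(K_j)$, and the Sobolev inequality shows that $\int_{K_j\setminus K}|\nabla a_j|^2\to0$. A subsequence converges weakly in $H^2(K)$ and strongly in $H^1(K)$. The limit is the Neumann solution on $K$, and the inequality passes to the limit.
\end{proof}

\begin{proposition}\label{prop:hessian}
Let $u$ be smooth near $\{x\}\times K$. Set $\phi=-\log\int_Ke^{-u}d\nu$, and let $\mu=e^{\phi(x)-u(x,\cdot)}\nu$, which is a probability measure on $K$. For each $\sigma\in T_xX$ there is a vector field $\Gamma$ on $K$ such that, with $\xi=\sigma+\Gamma$,
\begin{equation}\label{eq:hessian}
\Hess\phi(\sigma,\sigma)\ge\int_K\Big[(\Hess u+\Ric_N)(\xi,\xi)+\kappa\big(du(\xi)-d\phi(\sigma)\big)^2\Big]d\mu
\end{equation}
and $\int_K|\Gamma|^2d\mu\le C\int_Kdu(\sigma)^2d\mu$. Here $C$ depends only on $K$, $\nu$ and a bound for $|u(x,\cdot)|$.
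\end{proposition}
\begin{proof}
Put $f=du(\sigma)-d\phi(\sigma)$. Differentiating under the integral sign gives $\int f\,d\mu=0$ and
$$\Hess\phi(\sigma,\sigma)=\int\Hess u(\sigma,\sigma)d\mu-\int f^2d\mu.$$
Let $\Gamma=\nabla a$ with $a$ as in Lemma \ref{lem:neumann}. The bound on $\Gamma$ follows from the Poincar\'e inequality on $K$. We have $\int\Hess u(\sigma,\Gamma)d\mu=\int df(\Gamma)d\mu=-\int f^2d\mu$, and therefore
\begin{align*}
\Hess\phi(\sigma,\sigma)&=\int\big[\Hess u(\sigma,\sigma)+2\Hess u(\sigma,\Gamma)+f^2\big]d\mu\\
&\ge\int\big[\Hess u(\xi,\xi)+|\Hess a|^2+\Ric_\infty(\Gamma,\Gamma)\big]d\mu .
\end{align*}
Now apply \eqref{eq:CD}, noting that $\Delta_\nu a=f+du(\Gamma)=du(\xi)-d\phi(\sigma)$.
\end{proof}

This explains the role of $Q_N$. The integrand in \eqref{eq:hessian} is what results from adding to the jet of $u$ along a graph the element of $Q_N$ that corrects its gradient to $d\phi$.

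\section{Pr\'ekopa Theorem: The Non-Smooth Case}\label{sec:nonsmooth}

\subsection{A Minimum Principle for the Integral}
Let $\sigma_1,\dots,\sigma_k$ be Lipschitz vector fields on an open subset of $X$ and let $\delta>0$. For $\Gamma=(\Gamma_1,\dots,\Gamma_k)\in(T_yY)^k$ put $\xi_i=\sigma_i+\Gamma_i$ and
$$\cL_\Gamma h=\sum_i\Hess h(\xi_i,\xi_i),\qquad L=\cL_0,\qquad R(\Gamma)=\sum_i\Ric_N(\Gamma_i,\Gamma_i).$$
We consider upper-semicontinuous $u$ all of whose test functions satisfy
\begin{equation}\label{eq:key}
\cL_\Gamma h+\kappa\sum_idh(\xi_i)^2+R(\Gamma)\ge\delta\quad\text{for all }\Gamma\in(T_yY)^k.
\end{equation}

\begin{lemma}\label{lem:lower}
Suppose \eqref{eq:key} holds near $B\times K$, with $B$ compact and $K$ a convex body. Then near $B\times K$ the function $e^{u/m}$ is Lipschitz and semiconvex in $y$, uniformly in $x$. Moreover, given $I_0>0$ there is a $\Lambda$ such that for $x\in B$
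$$\min_Ku(x,\cdot)\le-\Lambda\quad\Longrightarrow\quad\int_Ke^{-\max\{u(x,\cdot),-\Lambda\}}d\nu>I_0.$$
\end{lemma}
\begin{proof}
Letting $\Gamma_1$ tend to infinity in \eqref{eq:key} gives $\Hess h+\kappa\,dh\otimes dh+\Ric_N\ge0$ on $TY$. As $\kappa\le1/m$ and $u$ is locally bounded above, the test functions of $v=e^{u/m}$ have Hessian at least $-C$ on $TY$. This remains true where $v=0$, since a test function has a minimum there. So Lemma \ref{lem:slices} applies to $v$.

If $v(x,y_1)\le\epsilon:=e^{-\Lambda/m}$ with $y_1\in K$, then the integral is at least $\int_K(\epsilon+Cd(y,y_1))^{-m}d\nu$. Since $K$ is a Lipschitz domain, this tends to infinity as $\epsilon\to0$, uniformly in $y_1$.
\end{proof}

\begin{proposition}\label{prop:key}
Suppose $u$ satisfies \eqref{eq:key} near $\{x_0\}\times K$, where $K$ is a convex body. Then $I(x):=\int_Ke^{-u(x,y)}d\nu(y)$ does not have a finite local minimum at $x_0$.
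\end{proposition}

\begin{proof}
Suppose it does. Choose coordinates with $x_0=0$, and a closed ball $B$ centred at $0$ such that \eqref{eq:key} holds near $2B\times K$ and $I\ge I(0)$ on $B$.\medskip

{\bf Step 1: } We pass to a bounded function that satisfies a linear inequality.\medskip

Take $\Lambda$ from Lemma \ref{lem:lower} with $I_0=I(0)$. Then $u(0,\cdot)>-\Lambda$ on $K$. Let $\Psi(s)=(e^{\kappa s}-1)/\kappa$, with $\Psi(s)=s$ if $\kappa=0$, and put
$$w=\Psi(\max\{u,-\Lambda\}),\qquad w_*=\Psi(-\Lambda),\qquad w_0=w(0,\cdot),\qquad\theta=e^{-\Psi^{-1}}.$$
The function $\theta$ is strictly decreasing. By the choice of $\Lambda$, the integral $\int_K\theta(w)d\nu$ still attains its minimum over $B$ at $0$. The function $w$ is bounded, and is uniformly Lipschitz and semiconvex in $y$. Since $\Hess\Psi(h)=(1+\kappa\Psi(h))(\Hess h+\kappa\,dh\otimes dh)$, we have in the viscosity sense
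\begin{equation}\label{eq:linear}
\cL_\Gamma w\ge(1+\kappa w)(\delta-R(\Gamma))\quad\text{at points where }w>w_*.
\end{equation}

{\bf Step 2: } There are smooth functions $w_j$ near $B\times K$, with values in a fixed compact subset of $\Psi(\R)$ and with $|d_yw_j|\le C$ on $B\times K$, such that:
\begin{enumerate}
\item[(a)] $w_j\to w$ pointwise, and $\limsup w_j(z_j)\le w(z)$ whenever $z_j\to z$ in $B\times K$.
\item[(b)] Suppose that along a subsequence $x_j\to x$ in $B$ and $w_j(x_j,\cdot)\to w(x,\cdot)$ uniformly on $K$, where $w(x,\cdot)>w_*$. Then there are $\epsilon_j\to0$ such that on $\{x_j\}\times K$
$$\cL_\Gamma w_j\ge(1+\kappa w_j)(\delta-R(\Gamma))-\epsilon_j(1+|\Gamma|^2)\quad\text{for all }\Gamma.$$
\end{enumerate}

To construct them, consider the sup-convolution in $x$ alone,
$$w^\epsilon(x,y)=\max_{x'\in2B}\Big\{w(x',y)-\frac{|x-x'|^2}{2\epsilon}\Big\}.$$
It has the same bounds and the same Lipschitz constant in $y$ as $w$, and it decreases to $w$ as $\epsilon\to 0$. It is semiconvex in $(x,y)$ jointly, because $w^\epsilon+|x|^2/2\epsilon$ is a supremum of functions each of which is the sum of a linear function of $x$ and a uniformly semiconvex function of $y$.

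Let $h$ be a test function for $w^\epsilon$ at a point $(x,y)$ near $B\times K$ with $w^\epsilon(x,y)>w_*$. Let $x'$ realize the maximum. For small $\epsilon$ it lies in the interior of $2B$. Near $(z,z',y')=(x,x',y)$ we have
$$w(z',y')\le h(z,y')+\frac{|z-z'|^2}{2\epsilon},$$
with equality at that point. After adding an arbitrarily small multiple of $|z-x|^2$ to $h$, the right hand side has a non-degenerate local minimum in $z$. Its minimum value $\tilde h(z',y')$ is then smooth, and is a test function for $w$ at $(x',y)$.

The function $h(z,y')+|z-z'|^2/2\epsilon-\tilde h(z',y')$ is non-negative and vanishes at $(x,x',y)$. Its first derivatives give $D_xh=D_x\tilde h=(x'-x)/\epsilon$. Now take its second derivatives in the directions $(\sigma_i(x),\sigma_i(x'),\Gamma_i)$. Since the $\sigma_i$ and the Christoffel symbols of $X$ are Lipschitz, we get
$$\cL_\Gamma h(x,y)\ge\cL_\Gamma\tilde h(x',y)-C|x-x'|^2/\epsilon.$$
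We also have $w(x',y)=w^\epsilon(x,y)+|x-x'|^2/2\epsilon$ and $|x-x'|^2/4\epsilon\le(w^{2\epsilon}-w^\epsilon)(x,y)$. So \eqref{eq:linear} yields
\begin{equation}\label{eq:supconv}
\cL_\Gamma w^\epsilon\ge(1+\kappa w^\epsilon)(\delta-R(\Gamma))-C(w^{2\epsilon}-w^\epsilon)(1+|\Gamma|^2)
\end{equation}
on the open set $\{w^\epsilon>w_*\}$, with $C$ independent of $\epsilon$. This holds in the viscosity sense, and hence almost everywhere by Alexandrov's Theorem.

Now take $\epsilon=1/j$ and apply Lemma \ref{lem:smoothing} to $w^{1/j}$. To do so, divide \eqref{eq:supconv} by $1+|\Gamma|^2$ and extend the $\Gamma_i$ to vector fields with Lipschitz norm at most $C|\Gamma|$. We obtain a smooth $w_j$ with $|w_j-w^{1/j}|\le1/j$ and $|d_yw_j|\le C$, which satisfies \eqref{eq:supconv} up to an additional error $j^{-1}(1+|\Gamma|^2)$ on $(B\times K)\cap\{w^{1/j}\ge w_*+1/j\}$.

Property (a) follows since the continuous functions $w^\epsilon$ decrease to $w$. In the situation of (b), if $y_j\to y$ in $K$ then $w^{1/j}(x_j,y_j)\to w(x,y)$, whereas $\limsup w^{2/j}(x_j,y_j)\le w(x,y)$. Hence $w^{2/j}-w^{1/j}\to0$ uniformly on $\{x_j\}\times K$, which proves (b).\medskip

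{\bf Step 3: } We minimize a perturbed integral.\medskip

Fix $\alpha\ge1$, to be chosen in Step 4. For small $\eta>0$ set
$$J[w](x)=\int_K\big[\theta(w)-\eta\,e^{\alpha(w-w_0)}\big]d\nu+|x|^4 .$$
We use the following observation. Let $\Theta(y,s)$ be continuous and strictly decreasing in $s$. Let $h_j$ be bounded and uniformly Lipschitz on $K$, let $h$ be continuous, and suppose
$$\limsup h_j\le h,\qquad\limsup\int_K\Theta(y,h_j)d\nu\le\int_K\Theta(y,h)d\nu.$$
Then $h_j\to h$ uniformly. Indeed, any Arzel\`a-Ascoli limit is at most $h$ and has no larger an integral, so it equals $h$.

Let $x_j$ minimize $J[w_j]$ over $B$, and pass to a subsequence along which $x_j\to x_\eta$. We have $J[w_j](x_j)\le J[w_j](x)\to J[w](x)$ for every $x\in B$. Taking $x=x_\eta$, the observation and (a) show that $w_j(x_j,\cdot)\to w(x_\eta,\cdot)$ uniformly on $K$. Taking $x=0$ then gives $J[w](x_\eta)\le J[w](0)$, so
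$$\int_K\theta(w(x_\eta,\cdot))d\nu+|x_\eta|^4\le\int_K\theta(w_0)d\nu+C_\alpha\eta.$$
By Step 1 this forces $|x_\eta|^4\le C_\alpha\eta$. A second use of the observation shows that $w(x_\eta,\cdot)\to w_0$ uniformly as $\eta\to0$.

Thus for each small $\eta$ we can fix a large $j$ such that $x_j$ is interior to $B$,
\begin{equation}\label{eq:close}
|x_j|^4\le2C_\alpha\eta,\qquad|w_j(x_j,\cdot)-w_0|\le1/\alpha\ \text{ on }K,
\end{equation}
and the inequality in (b) holds with $\epsilon_j\le\eta$.\medskip

{\bf Step 4: } We derive a contradiction.\medskip

In this step $c$ and $C$ are positive constants independent of $\alpha,\eta$ and $j$, and all derivatives are taken at $x_j$. Put $u_j=\Psi^{-1}(w_j)$ and
$$I_j=\int_Ke^{-u_j}d\nu,\quad\phi=-\log I_j,\quad P=\int_Ke^{\alpha(w_j-w_0)}d\nu,\quad\cE=\sum_i\int_Kdu_j(\sigma_i)^2d\nu .$$
The quantities $I_j$ and $1+\kappa w_j=e^{\kappa u_j}$ lie between $c$ and $C$. For small $\eta$, property (b) with $\Gamma=0$ gives $Lw_j\ge0$. So by \eqref{eq:close}
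$$|dP(\sigma_i)|\le C\alpha\sqrt\cE,\qquad LP\ge c\,\alpha^2\cE .$$
Since $I_j-\eta P+|x|^4$ has an interior minimum at $x_j$, it follows that
$$|d\phi(\sigma_i)|\le CS,\quad\text{where }S:=\eta\alpha\sqrt\cE+|x_j|^3,\qquad LI_j\ge c\,\eta\alpha^2\cE-C|x_j|^2.$$
We also have $|d\phi(\sigma_i)|\le C\sqrt\cE$ directly from the definition of $\phi$. Therefore
\begin{equation}\label{eq:upper}
L\phi=-\frac{LI_j}{I_j}+\sum_id\phi(\sigma_i)^2\le-c\,\eta\alpha^2\cE+C|x_j|^2+CS\sqrt\cE .
\end{equation}

For a lower bound, apply Proposition \ref{prop:hessian} to $u_j$ and each $\sigma_i$. The resulting fields satisfy $\int|\Gamma_i|^2d\mu\le C\cE$, and so $\int|du_j(\xi_i)|d\mu\le C\sqrt\cE$. Dividing (b) by $1+\kappa w_j$ gives
$$\cL_\Gamma u_j+\kappa\sum_idu_j(\xi_i)^2+R(\Gamma)\ge\delta-C\eta(1+|\Gamma|^2).$$
Expanding the square in \eqref{eq:hessian} and summing over $i$, we obtain
\begin{equation}\label{eq:lowerL}
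L\phi\ge\delta-C\eta(1+\cE)-CS\sqrt\cE .
\end{equation}
Now $S\sqrt\cE\le\eta(\alpha+1)\cE+|x_j|^6/\eta$, so \eqref{eq:upper} and \eqref{eq:lowerL} together give
$$\delta+c\,\eta\alpha^2\cE\le C\eta(\alpha+2)\cE+C\big(\eta+|x_j|^2+|x_j|^6/\eta\big).$$
Choose $\alpha$ with $c\alpha^2\ge C(\alpha+2)$. Then \eqref{eq:close} implies $\delta=O(\sqrt\eta)$, which is false for small $\eta$.
\end{proof}

\subsection{Linearization by a Test Function}

\begin{lemma}\label{lem:linearize}
Let $F+Q_N\subset G$ with $G$ of Bellman type, and let $\psi$ be $(F,N)$-admissible. Suppose $g$ is smooth near $x_0$ and $(dg,\Hess g)\notin G$ at $x_0$. Then there are $\delta>0$ and Lipschitz vector fields $\sigma_i$ near $x_0$, not all zero at $x_0$, such that over a neighbourhood of $x_0$:
\begin{enumerate}
\item $u=\psi-g$ satisfies \eqref{eq:key};
\item every $G^\infty\star\cP$-subharmonic $\rho$ satisfies $\cL_\Gamma\rho\ge0$ for all $\Gamma\in(T_yY)^k$, in the viscosity sense.
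\end{enumerate}
\end{lemma}
\begin{proof}
Apply Definition \ref{def:bellman} to the jet of $g$ at $x_0$, and set $\sigma_i(x)=\sigma_i(x,dg(x))$. There is a $\delta>0$ with $Lg\le c-\delta$ near $x_0$. Since $F$ has non-empty fibres and $F+Q_N\subset G$, there are jets in $G$ with any given gradient. In particular the $\sigma_i(x_0)$ are not all zero, as otherwise we would have $0<c\le0$.

Let $h$ be a test function for $u$ at $(x,y)$, and put $T=\Hess h+\kappa\,dh\otimes dh+\Ric_N$. Then $h+g$ is a test function for $\psi$, so for every linear map $\Gamma$
$$\big(i_\Gamma^*dh+dg,\ i_\Gamma^*(\Hess h+\Ric_N)+\Hess g\big)\in F.$$
Adding the element of $Q_N$ with $q=-i_\Gamma^*dh$ shows that $(dg,\ i_\Gamma^*T+\Hess g)\in G$. Hence
$$\sum_iT(\sigma_i+\Gamma\sigma_i,\sigma_i+\Gamma\sigma_i)\ge c-Lg\ge\delta .$$

It remains to replace $(\Gamma\sigma_i)$ by an arbitrary tuple $(\Gamma_i)$. The sum is unchanged when the same orthogonal $k\times k$ matrix acts on both tuples. So we may assume that at $x$ the vectors $\sigma_1,\dots,\sigma_r$ are linearly independent and the others vanish. Then $r\ge1$ and $\Gamma\sigma_1,\dots,\Gamma\sigma_r$ are arbitrary. Letting $\Gamma\sigma_1$ tend to infinity shows that $T\ge0$ on $T_yY$, so the terms with $i>r$ are non-negative. This proves (1).

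For (2), let $A'\in G_x^\infty$ and pick a jet $(dg(x),A)\in G$. Then $(dg(x),A+tA')\in G$ for all $t\ge0$, so $\sum A'(\sigma_i,\sigma_i)\ge0$. This proves the inequality for tuples of the form $(\Gamma\sigma_i)$, and we pass to arbitrary tuples as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As the convex bodies $K$ increase to $Y$, the functions $M_{X\times K}(\psi)$ decrease to $M(\psi)$. So it is enough to treat $\phi=M_{X\times K}(\psi)$. Let $g$ be a test function for $\phi$ at $x_0$ whose jet is not in $G$. By Lemma \ref{lem:linearize}, $u=\psi-g$ satisfies \eqref{eq:key}. But $\int_Ke^{-u}d\nu=e^{g-\phi}$ has a local minimum at $x_0$ with value $1$, contradicting Proposition \ref{prop:key}.
\end{proof}

\section{The Brunn-Minkowski Theorem}\label{sec:BM}

\subsection{Moving Fibres}

\begin{proof}[Proof of Theorem \ref{thm:moving}]
Replacing $\rho$ by $\max\{\rho,-1\}$, we may assume by Lemma \ref{lem:slices} that each $\rho(x,\cdot)$ is a finite convex function. By taking decreasing limits it suffices to treat $\phi=M_D(\psi)$ on $\{x:D_x\ne\emptyset\}$, where
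$$D=\{\rho<t\}\cap(X\times K),$$
with $-1<t<0$ and $K=\{\tau\le s\}$ a convex body.

Suppose $g$ is a test function for $\phi$ at $x_0=0$ whose jet is not in $G$. After adding $|x|^4$ to $g$, the functions $u=\psi-g$ and $I(x)=\int_{D_x}e^{-u}d\nu$ satisfy $I(0)=1$ and $I\ge e^{|x|^4}$ on a small closed ball $B$. Apply Lemma \ref{lem:linearize}. Shrinking $B$, we can choose $C_0$ with $L(C_0|x|^2)\ge\delta$ near $B$. Since $\kappa\ge0$ and $\Ric_N\ge0$, the function
$$b_j=j^2(\rho-t)-j+C_0|x|^2$$
satisfies \eqref{eq:key}. Near $B\times K$ define
$$u_j=\begin{cases}\max\{u,b_j\}&\text{where }\rho<t/2,\\ b_j&\text{where }\rho\ge t/2.\end{cases}$$
By hypothesis $u\le C_1$ on the first set, and for large $j$ we have $b_j>C_1$ on the second. Thus $b_j\le u_j\le\max\{C_1,b_j\}$, with equality throughout on the second set. It follows that $u_j$ is upper-semicontinuous and satisfies \eqref{eq:key}. Let $I_j=\int_Ke^{-u_j}d\nu$, which is lower-semicontinuous.

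On $D\cap(B\times K)$ we have $b_j\le C-j$, so
$$I_j(x)\ge\int_{D_x}e^{-\max\{u,C-j\}}d\nu.$$
The right hand side is lower-semicontinuous and increases to $I$. By compactness there is an $\epsilon>0$ with $I_j>1+\epsilon$ on $\partial B$ for all large $j$.

Next consider $K'=\{\max(\rho(0,\cdot)-t,\tau-s)\le0\}$. This is a convex body that differs from $D_0$ by a null set, so $\int_{K'}e^{-u(0,\cdot)}d\nu=1$. By Lemma \ref{lem:lower}, $u(0,\cdot)$ is bounded below on a neighbourhood of $K'$. On the rest of $K$ the functions $u_j(0,\cdot)$ tend to infinity uniformly, and they tend to infinity at every point of $K\setminus K'$. Dominated convergence gives $\limsup I_j(0)\le1$.

So for large $j$ the function $I_j$ has a finite minimum in the interior of $B$, contradicting Proposition \ref{prop:key}.
\end{proof}

\subsection{Complete Manifolds}
The next lemma uses the argument by which Calabi and Yau proved linear volume growth \cite{Yau}.

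\begin{lemma}\label{lem:proper}
Let $Y$ be complete with $\Ric_N\ge0$ and $m\le N<\infty$. If $\tau:Y\to\R$ is convex and $0<\nu(\{\tau<s\})<\infty$ for some $s$, then $\tau$ is a convex exhaustion.
\end{lemma}
\begin{proof}
Suppose $\{\tau<s\}$ contains a ball $B(y_0,r)$ and a point $y_1$ at distance $d>r$ from $y_0$. For $\lambda\in[1/2,1]$, move each point of the ball along a minimizing geodesic towards $y_1$ until its distance from $y_1$ is multiplied by $\lambda$. The resulting set lies in $\{\tau<s\}$ and in the annulus $\lambda(d-r)<d(\cdot,y_1)<\lambda(d+r)$. By the Bishop-Gromov comparison of Jacobians its measure is at least $\lambda^N\nu(B(y_0,r))$.

Values of $\lambda$ spaced by $2r/d$ give disjoint annuli, so
$$\nu(\{\tau<s\})\ge\frac{d}{4r}\,2^{-N}\nu(B(y_0,r)).$$
Thus $\{\tau<s\}$ is bounded, and by convexity $\tau$ grows at least linearly with the distance from $y_0$.
\end{proof}

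\begin{proof}[Proof of Corollary \ref{cor:complete}]
There is nothing to prove if $M(\psi)\equiv-\infty$. Otherwise $e^{-\psi(x,\cdot)}$ is integrable for some $x$. Then $\max\{\psi(x,\cdot),0\}$ is convex by Lemma \ref{lem:slices} and has sublevel sets of finite measure. It is therefore a convex exhaustion, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{The Borell-Brascamp-Lieb Theorem}

\begin{proof}[Proof of Corollary \ref{cor:BBL}]
Suppose first that $Y$ is complete. If all the integrals in question over non-empty sets are infinite, the statement is trivial. Otherwise Lemma \ref{lem:proper} applies to some $\rho(x,\cdot)$. So in all cases we may assume that $Y$ has a convex exhaustion.

Let $E_\beta$ be as in Example \ref{ex:bellman}(3), and put $E_0=\{0\}\times\cP$. As the fibres of $E$ are convex cones, $E\subset(E_\beta)^\infty$ for $\beta\neq0$. The identity
$$\frac{p\otimes p}{\beta}+\frac{q\otimes q}{N}-\frac{(p+q)\otimes(p+q)}{\beta+N}=\frac{(Np-\beta q)\otimes(Np-\beta q)}{\beta N(\beta+N)}$$
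shows that $E_\beta+Q_N\subset E_{\beta+N}$ if $\beta>0$ or $\beta<-N$. For $\beta=0$ the inclusion is immediate.

For (1), take $\psi=-\beta\log(-\rho)$ on $\Omega=\{\rho<0\}$. This is $(E_\beta,N)$-admissible by the chain rule, and is bounded above on $\{\rho<t\}$ for $t<0$. By Theorem \ref{thm:moving}, $\phi=M_\Omega(\psi)$ is $E_{\beta+N}$-subharmonic. By the chain rule again, $-e^{-\phi/(\beta+N)}$ is $E$-subharmonic.

For (2), the function $\psi=\beta\log\rho$ is $(E_{-\beta},N)$-admissible. So $\phi=M(\psi)$ is $E_{N-\beta}$-subharmonic, which says that $e^{\phi/(\beta-N)}$ is $E$-subharmonic where it is positive. Where it vanishes, any test function has a minimum, and so has Hessian in $\cP\subset E$.
\end{proof}

\section{Converse Statements and Examples}\label{sec:converse}

\subsection{The Subequation}

\begin{proof}[Proof of Theorem \ref{thm:converse}(1)]
Let $(p,A)\in\Int F$ and $q\in\R^n$. For small $\epsilon$ take
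$$\psi=p\cdot x+\tfrac12A(x,x),\qquad\Omega=\{|x|<\epsilon,\ |y|<1-q\cdot x/m\}.$$
Then $\Omega$ is convex and $\psi$ is $F\star\cP$-subharmonic. Up to a constant the marginal is $\psi-m\log(1-q\cdot x/m)$, whose jet at $0$ is $(p+q,A+q\otimes q/m)$. As $G$ is closed, $F+Q_m\subset G$.

Now let $F$ be independent of the gradient, and view it as a set of matrices. Its interior is path connected, as one sees by adding large multiples of the identity. Let $A:\R\to\Int F$ be any smooth path with derivative of compact support, and put
$$\psi=p\cdot x+\tfrac12A(y_1)(x,x)+\tfrac12|y|^2 .$$
For small $|x|$ we have $\psi_{yy}>0$ and
$$i_\Gamma^*\Hess\psi\ge\psi_{xx}-\psi_{xy}\psi_{yy}^{-1}\psi_{yx}=A(y_1)+O(|x|^2),$$
uniformly in $y$. So $\psi$ is $F\star\cP$-subharmonic there. The jet of its marginal at $0$ is $(p,\bar A)$, where $\bar A$ is the Gaussian average of the path. Such averages are dense in the convex hull of $F$.
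\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
Let $F=\{\tr A\ge H(p)\}$. The growth condition ensures that $H_m$ is continuous and that the infimum defining it is attained. Hence $G:=F+Q_m$ equals $\{\tr A\ge H_m(p)\}$, which is of Bellman type. Restricting test functions to affine graphs shows that $\psi$ is $(F,m)$-admissible. Write $\Omega=\{\rho<0\}$ with $\rho$ finite and convex, and apply Theorem \ref{thm:moving}. Optimality follows from Theorem \ref{thm:converse}(1).
\end{proof}

\subsection{The Curvature}

\begin{proof}[Proof of Theorem \ref{thm:converse}(2)]
Suppose $\Ric_\infty(v,v)<0$ for some $v\in T_{y_0}Y$. Let $r=d(\cdot,y_0)$, and let $V$ be a small ball about $y_0$ on whose closure $S:=\Hess(r^2/2)$ is positive definite. Choose $a\in C_c^\infty(V)$ with $\nabla a=v$ and $\Hess a=0$ at $y_0$. For large $k$ let $\mu$ be the probability measure on $V$ proportional to $e^{-kr^2/2}\nu$, and put $f=\Delta_\mu a$. Then
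$$e:=df+kS(\nabla a,\cdot)=d\Delta_\nu a-k\Hess a(r\nabla r,\cdot)=O(1+kr^2).$$
Write $\|\cdot\|$ for the norm on covectors dual to $kS$, so that $\int\|e\|^2d\mu=O(1/k)$. The function
$$h(t,y)=\frac{kr^2}{2}+tf+\frac{t^2}{2}\Big(\|df\|^2+\frac1k\Big)$$
has positive definite Hessian along $\{0\}\times\overline V$, so it is convex for small $|t|$. Let $\phi(t)$ be its marginal. Using $\|df\|^2=\|e\|^2-2df(\nabla a)-kS(\nabla a,\nabla a)$, integration by parts and \eqref{eq:reilly}, we get
\begin{align*}
\phi''(0)&=\int\big(\|df\|^2-f^2\big)d\mu+\frac1k=\int\big(f^2-kS(\nabla a,\nabla a)\big)d\mu+O(1/k)\\
&=\int\big(|\Hess a|^2+\Ric_\infty(\nabla a,\nabla a)\big)d\mu+O(1/k).
\end{align*}
This tends to $\Ric_\infty(v,v)$, so we can fix $k$ with $\phi''(0)<0$.

Finally choose $A\in\partial F$ and a non-zero $U\ge0$ such that $\tr(U\,\cdot)$ attains its minimum over $F$ at $A$. Choose a linear function $\ell$ on $\R^n$ with $\tr(U\,\ell\otimes\ell)>0$. Then $\frac12A(x,x)+h(\ell(x),y)$ is $F\star\cP$-subharmonic for small $|x|$. Its marginal has Hessian $A+\phi''(0)\,\ell\otimes\ell$ at $0$, and this is not in $F$.
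\end{proof}

\subsection{The Regularity of the Coefficients}

\begin{proof}[Proof of Theorem \ref{thm:converse}(3)]
Let $X$ be a small ball about $0\in\R^3$ and write $x'=(x_1,x_2)$. Put $h=e^{-1/|x'|^2}$, with $h(0)=0$, and let $S_\pm$ be the graphs of $a_\pm=x_1x_2\pm h$. These surfaces meet only at $0$.

By the implicit function theorem there are smooth vectors $e_\pm=(1,s_\pm(x'))$ with $D^2a_\pm(e_\pm,e_\pm)=0$ and $|s_\pm|\le C|D^2h|$. On $S_\pm$ define $\sigma=(e_\pm,da_\pm(e_\pm))$. The values of $\sigma$ at the two points over $x'$ differ by at most $C|x'|^{-6}h=Ch|\log h|^3$. The distance from either of these points to the other surface is at least $ch$. So on $S_+\cup S_-$ the field $\sigma$ has modulus of continuity $Ct|\log t|^3$. By McShane's Theorem it extends to $X$ with such a modulus and with first component $1$. In particular it is H\"older of every exponent less than $1$. Set
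$$F=G=\{(p,A):A(\sigma,\sigma)\ge0\}.$$

Let $f_\pm$ equal $0$ on $S_\pm$ and $-1$ elsewhere. If $g$ is a test function for $f_\pm$ at a point of $S_\pm$, then $g(x',a_\pm(x'))$ has a local minimum there. Its second derivative along $e_\pm$ is
$$D^2g(\sigma,\sigma)+\partial_3g\,D^2a_\pm(e_\pm,e_\pm)=D^2g(\sigma,\sigma),$$
which is therefore non-negative. Thus $f_\pm$ are $F$-subharmonic, and
$$\psi(x,y)=\max\{f_+(x)+y,\ f_-(x)-y\}$$
is $F\star\cP$-subharmonic on $X\times\R$. Its marginal is $\frac12(f_++f_-)-\log2$, whose value at $0$ exceeds all its other values by at least $1/2$. So $-|x|^2-\log2$ is a test function at $0$, and the marginal is not $F$-subharmonic.
\end{proof}

\appendix

\section{Smoothing}

\begin{lemma}\label{lem:smoothing}
Let $v$ be locally semiconvex on a Riemannian manifold and let $K$ be a compact subset. There are smooth functions $v_j$ near $K$, converging uniformly to $v$, with the following property. Suppose that $\xi_0,\dots,\xi_k$ are Lipschitz vector fields and $c$ is a Lipschitz function on an open set $O$, with $k\geq 0$, and that
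\begin{equation}\label{eq:app}
dv(\xi_0)+\sum_{i=1}^k\Hess v(\xi_i,\xi_i)\ge c\quad\text{almost everywhere in }O.
\end{equation}
Then $v_j$ satisfies \eqref{eq:app} with $c-o(1)$ in place of $c$, uniformly on compact subsets of $O\cap K$. The error is uniform for $\xi_i$ and $c$ bounded in Lipschitz norm.
\end{lemma}

\begin{proof}
We first work in a chart. There \eqref{eq:app} reads $\sum D^2v(\xi_i,\xi_i)+Dv\cdot b\ge c$ with $b$ Lipschitz. Choose $\lambda$ so that the matrix valued measure $\mathsf m=D^2v+\lambda\,\mathrm{Id}$ is semipositive. Its singular part is then semipositive too, so as measures
$$\sum_i\mathsf m(\xi_i,\xi_i)\ge c+\lambda\sum_i|\xi_i|^2-Dv\cdot b .$$
Let $v_r$ and $\mathsf m_r$ denote convolution with a standard mollifier at scale $r$. As $v$ is Lipschitz, $\tr\mathsf m_r\le C/r$. For $P\ge0$ and $|z-z'|\le r$ the Cauchy-Schwarz inequality gives
$$P(\xi_i(z'),\xi_i(z'))\le(1+\sqrt r)P(\xi_i(z),\xi_i(z))+Cr^{3/2}\tr P .$$
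Convolving the inequality of measures, we find
$$(1+\sqrt r)\sum_i\mathsf m_r(\xi_i,\xi_i)\ge c+\lambda\sum_i|\xi_i|^2-Dv_r\cdot b-C\sqrt r .$$
The right hand side is bounded, so $v_r$ satisfies \eqref{eq:app} up to an error $O(\sqrt r)$.

To glue, choose finitely many relatively compact coordinate balls $O_a$ and cutoff functions $0\le\chi_a\le1$ in $C^\infty_c(O_a)$ such that the interiors of the sets $\{\chi_a=1\}$ cover $K$. On $O_a$ put $v_{a,j}=v_{r_j}+\chi_a/j$, where $r_j\to0$ is chosen so that $|v_{r_j}-v|\le1/(10j)$ in every chart. At each point near $K$, let $v_j$ be the regularized maximum \cite[Lemma I.5.18]{Dem}, with parameter $1/(10j)$, of those $v_{a,j}$ that are defined there. Near $\partial O_a$ the function $v_{a,j}$ does not contribute, so $v_j$ is smooth.

The regularized maximum is convex and non-decreasing, and it commutes with adding constants. Hence at each point there are weights $\lambda_a\ge0$ with sum $1$ such that $dv_j=\sum\lambda_adv_{a,j}$ and $\Hess v_j\ge\sum\lambda_a\Hess v_{a,j}$. So $v_j$ inherits the inequality from the $v_{a,j}$.
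\end{proof}

\end{document}
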